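\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\otp}{otp}
\newcommand{\res}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Many Cohen reals from a few: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gitik and Golshani on producing
$\lambda$-many Cohen reals over $V$ by adding $\kappa$-many over a larger model.
For $\lambda>\kappa^+$ one hypothesis has to be corrected, as we show by a
counterexample. The same proof gives a stronger form of their theorem on
producing $\aleph_1$-many Cohen reals from a single one.
\end{abstract}

\maketitle

\section{Introduction}

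An extension of $V_1$ by $\kappa$-many Cohen reals contains no longer Cohen
generic sequence over $V_1$, but it may contain one over a smaller model $V$.
Throughout, $V\subseteq V_1$ are transitive models of $ZFC$ with the same
ordinals. Call a club \emph{good} if none of its points has cofinality $\omega$
in $V$. The main theorem of Gitik and Golshani \cite[Theorem 2.1]{GG1} states
that adding $\kappa$-many Cohen reals over $V_1$ produces $\lambda$-many over
$V$, provided that in $V_1$:
\begin{itemize}
\item[(H1)] $\kappa<\lambda$ are infinite cardinals and $\lambda$ is regular,
\item[(H2)] $\kappa$ is the supremum of regular cardinals
$\kappa_0<\kappa_1<\cdots$, and some $\lambda$-sequence in
$\prod_{n<\omega}(\kappa_{n+1}\setminus\kappa_n)$ is increasing mod finite,
\item[(H3)] $\lambda$ has a good club.
\end{itemize}

In Section 2 we prove this exactly as stated when $\lambda=\kappa^+$, when
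cofinalities above $\kappa$ are preserved, and when $V_1$ is a $\lambda$-c.c.\
extension of $V$. We do not prove it as stated for all pairs $V\subseteq V_1$,
because, granted large cardinals, it is false in that generality (Section 4).
Our general theorem asks for a good club in every $\delta\leq\lambda$ of
cofinality above $\kappa$, while it weakens (H1) and (H2) to
$\kappa<\lambda\leq\kappa^{\aleph_0}$. It covers every application made in
\cite{GG1}. In Section 3 the same argument yields a strengthening of the second
principal result there, \cite[Theorem 3.1]{GG1}.

The closest earlier work is \cite[Theorem 2.1]{GG2}. It derives the conclusion
from (H2) and a splitting of $\lambda$ into $\kappa$ sets, each meeting every
countable set of $V$ finitely; the splitting is then added by forcing. We borrow
this notion. The idea of letting generic integers separate the members of a
family of $\omega$-sequences goes back to Gitik \cite{Git}, who credits the use
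of good clubs to Veli\v{c}kovi\'c and Woodin \cite{VW}. We make two
simplifications. First, a direct induction produces the splitting from the
clubs. This replaces the tree of \cite{Git,GG1}, its projection, the
level-by-level construction of conditions and the separate case
$\lambda=\kappa^+$. Second, we define single bits rather than reals. Overlapping
initial segments then need no treatment, and a weaker property of the splitting
suffices.

Let $\Fn(X,Y)$ be the poset of finite partial functions from $X$ to $Y$. As
$\lambda\times\omega$ and $\lambda$ are equinumerous in $V$, we identify
``$\lambda$-many Cohen reals over $V$'' with a function $s:\lambda\to2$ which is
$\Fn(\lambda,2)$-generic over $V$.

\section{Models with good clubs}

In this section we work in $V_1$ unless $V$ is mentioned.

\begin{theorem}\label{main}
Assume that the following hold in $V_1$:

$(a)$ $\kappa<\lambda\leq\kappa^{\aleph_0}$ are infinite cardinals,

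$(b)$ every ordinal $\delta\leq\lambda$ with $\cf(\delta)>\kappa$ has a good club.

\noindent Then every extension of $V_1$ by $\kappa$-many Cohen reals contains
$\lambda$-many Cohen reals over $V$.
\end{theorem}

\begin{proof}
Consider the following property of a function $h:\lambda\to\kappa$.
\begin{itemize}
\item[$(*)$] If $F\subseteq\kappa$ is finite and
$\langle b_n:n<\omega\rangle\in V$ is a sequence of pairwise disjoint finite
subsets of $\lambda$, then $h[b_n]\cap F=\emptyset$ for some $n$.
\end{itemize}

\begin{lemma}\label{split}
If $(b)$ holds, then some $h\in V_1$ satisfies $(*)$.
\end{lemma}

\begin{proof}
By induction on $\delta\leq\lambda$ we find $h_\delta:\delta\to\kappa$ which is
finite-to-one on every $I\subseteq\delta$ that belongs to $V$ and is countable
there. Then $h_\lambda$ satisfies $(*)$: take $I=\bigcup_n b_n$.

Let $h_0=\emptyset$, and let $h_{\delta+1}$ be any extension of $h_\delta$. For
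limit $\delta$ we choose a cofinal $C\subseteq\delta$ as below, and write
$\alpha^*=\min(C\setminus(\alpha+1))$ for $\alpha<\delta$.

{\bf Case 1.} $\cf(\delta)\leq\kappa$. Take $|C|\leq\kappa$, and let
$h_\delta(\alpha)$ be the image of $(\alpha^*,h_{\alpha^*}(\alpha))$ under an
injection of $C\times\kappa$ into $\kappa$. Each fibre of $h_\delta$ lies in a
fibre of an earlier function.

{\bf Case 2.} $\cf(\delta)>\kappa$. Take $C$ to be a good club, and let
$h_\delta(\alpha)=h_{\alpha^*}(\alpha)$. It is enough to see that
$\{\alpha^*:\alpha\in I\}$ is finite. If not, there are $\alpha_n\in I$ with
$\alpha_n<\alpha_n^*\leq\alpha_{n+1}$ for all $n$, and
$\gamma=\sup_n\alpha_n$ belongs to $C$. But $I\cap\gamma$ witnesses that
$\cf^V(\gamma)=\omega$.
\end{proof}

\begin{lemma}\label{cohen}
If $(a)$ holds and some $h\in V_1$ satisfies $(*)$, then every extension of
$V_1$ by $\kappa$-many Cohen reals contains $\lambda$-many Cohen reals over $V$.
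\end{lemma}

\begin{proof}
Fix distinct $x_\alpha\in\kappa^\omega$ for $\alpha<\lambda$. We add the
$\kappa$-many Cohen reals in the equivalent form
$\Fn(\kappa,\omega)\times\Fn(\kappa\times\kappa^{<\omega},2)$. Let
$k:\kappa\to\omega$ and $c:\kappa\times\kappa^{<\omega}\to2$ be the generic
functions, and define $s:\lambda\to2$ by
\[
s(\alpha)=c\bigl(h(\alpha),\;x_\alpha\res k(h(\alpha))\bigr).
\]
Given a condition $(p,q)$ and a dense set $D\subseteq\Fn(\lambda,2)$ in $V$, we
find an extension of $(p,q)$ forcing $s$ to include a member of $D$. After
extending $p$, we have $\dom(q)\subseteq F\times\kappa^{<\omega}$, where
$F=\dom(p)$.

In $V$, choose finite sets $a_0\subseteq a_1\subseteq\dots\subseteq\lambda$ such
that each of the finitely many $t:a_n\to2$ has an extension in $D$ with domain
included in $a_{n+1}$. By $(*)$, fix $n$ with
$h[a_{n+1}\setminus a_n]\cap F=\emptyset$. Choose $m$ so that the sequences
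$x_\alpha\res m$, $\alpha\in a_{n+1}$, are distinct, and extend $p$ to $p'$ by
giving it the value $m$ on $h[a_{n+1}]\setminus F$. For $\alpha\in a_{n+1}$ put
\[
u_\alpha=\bigl(h(\alpha),\;x_\alpha\res p'(h(\alpha))\bigr),
\]
so that $(p',q)$ forces $s(\alpha)=c(u_\alpha)$.

Extend $q$ to any $q'$ with domain $\dom(q)\cup\{u_\alpha:\alpha\in a_n\}$. Pick
$d\in D$ with $a_n\subseteq\dom(d)\subseteq a_{n+1}$ and
$d(\alpha)=q'(u_\alpha)$ for $\alpha\in a_n$. If
$\alpha\in a_{n+1}\setminus a_n$, then $h(\alpha)\notin F$; hence
$u_\alpha\notin\dom(q)$, and $u_\alpha\neq u_\beta$ for all other
$\beta\in a_{n+1}$. So
\[
q''=q'\cup\{(u_\alpha,d(\alpha)):\alpha\in\dom(d)\}
\]
is a function, and $(p',q'')$ forces $d\subseteq s$.
\end{proof}

The two lemmas together prove Theorem \ref{main}.
\end{proof}

We now compare $(b)$ with (H3). For $\delta$ of uncountable cofinality,
\emph{having a good club depends only on $\cf^V(\delta)$}. Indeed, let
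$\nu=\cf^V(\delta)$ and let $\pi:\nu\to\delta$ be a normal cofinal map in $V$.
Images and preimages of clubs under $\pi$ are clubs, and
$\cf^V(\pi(\xi))=\cf^V(\xi)$ for limit $\xi$.

\begin{corollary}\label{cor}
Assume {\rm(H1)--(H3)} and one of the following:

$(1)$ $\lambda=\kappa^+$,

$(2)$ each $V$-regular $\nu\in(\kappa,\lambda)$ with $\cf(\nu)>\kappa$ is
regular in $V_1$,

$(3)$ $V_1$ is a $\lambda$-c.c.\ generic extension of $V$.

\noindent Then the conclusion of Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
Clause $(a)$ follows from (H1) and (H2). Let $C\subseteq\lambda$ be a good club.
For $(b)$ we have to consider $\delta<\lambda$ with $\cf(\delta)>\kappa$. Under
$(1)$ there is none. Otherwise let $\nu=\cf^V(\delta)$. It suffices to find a
limit point $\eta<\lambda$ of $C$ with $\cf^V(\eta)=\nu$, since $C\cap\eta$ is a
good club in $\eta$.

Under $(2)$, $\nu$ is regular. Let $\eta$ be the $\nu$-th point of $C$. Then
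$\cf^V(\eta)$ has cofinality $\nu$ in $V_1$, so it equals $\nu$ by $(2)$. Under
$(3)$, the set $\{\eta<\lambda:\cf^V(\eta)=\nu\}$ is still stationary, so it
contains a limit point of $C$.
\end{proof}

Of the four applications in \cite{GG1}, Theorems 2.5 and 2.11 have
$\lambda=\kappa^+$. In the models for Theorems 2.14 and 2.17, a good club is
forced through every $V$-regular cardinal in $(\kappa,\lambda]$, which gives
$(b)$. Thus Theorem \ref{main} applies to all four.

\section{Models with the same cofinalities and no new Cohen reals}

The next theorem is \cite[Theorem 3.1]{GG1} with the additional conclusion that
$V_1$ itself has no Cohen real over $V$.

\begin{theorem}\label{one}
Every model $V$ of $GCH$ has a generic extension $V_1$, preserving cofinalities
and $GCH$, such that $V_1$ contains no Cohen real over $V$, while every
extension of $V_1$ by one Cohen real contains $\aleph_1$-many Cohen reals over
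$V$.
\end{theorem}

As in \cite{Git,GG1}, we add a real and then a function $h:\omega_1\to\omega$ by
countable approximations. Since Lemma \ref{cohen} asks only for $(*)$, the two
steps can be handled separately. The use of a dominating real followed by a
Cohen real is familiar from Truss \cite{Tr}.

\begin{proof}
Let $W$ be an extension of $V$ by Laver forcing. This forcing is proper and adds
a dominating real but no Cohen real (see \cite{BJ}). It has size $\aleph_1$, so
it preserves cofinalities and $GCH$. Iterating a dominating function, we get
integers $d_0<d_1<\cdots$ in $W$ such that for each $g\in\omega^\omega\cap V$ we
have $g(d_m)<d_{m+1}$ for all large $m$.

In $V$, fix injections $e_\delta:\delta\to\omega$ for $\delta<\omega_1$ such that
$e_\delta\res\gamma$ and $e_\gamma$ differ at finitely many points whenever
$\gamma<\delta$. They are given by the usual construction of an Aronszajn tree
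\cite[II.5.9]{Ku}. The finite sets
\[
B^\delta_m=\{\alpha<\delta:d_m\leq e_\delta(\alpha)<d_{m+1}\}
\]
have the following properties.
\begin{enumerate}
\item If $\gamma<\delta$, then $B^\delta_m\cap\gamma=B^\gamma_m$ for all large $m$.
\item If $\langle b_n:n<\omega\rangle\in V$ consists of pairwise disjoint finite
subsets of $\delta$, then for all large $m$ some $b_n$ is included in
$B^\delta_m$.
\end{enumerate}
For (2), use the function $g\in V$ sending $i$ to the least $j\geq i$ such that
$e_\delta[b_n]\subseteq[i,j)$ for some $n$.

In $W$, let $\mathbb Q$ consist of all $p:\delta\to\omega$, $\delta<\omega_1$,
such that for every $n$ there are infinitely many $m$ with $p\geq n$ on
$B^\delta_m$. Order it by extension. The empty function is a condition. Moreover:
\begin{enumerate}
\item[(3)] If $p\in\mathbb Q$, $\dom(p)<\delta<\omega_1$ and $n<\omega$, then
$p$ has an extension in $\mathbb Q$ with domain $\delta$ whose new values are
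all $\geq n$.
\end{enumerate}
To see this, give each new $\alpha$ the value $n+e_\delta(\alpha)$. The result
is a condition by (1), because $e_\delta\geq m$ on $B^\delta_m$.

\begin{lemma}
$\mathbb Q$ adds no new $\omega$-sequences of ordinals to $W$.
\end{lemma}

\begin{proof}
Work in $W$. Let $p_0\in\mathbb Q$ and let $D_n$, $n<\omega$, be open dense. Take
a countable $M\prec H(\chi)$, $\chi$ large, containing $\mathbb Q$, $p_0$ and all
$D_n$. Let $\delta=M\cap\omega_1=\{\beta_n:n<\omega\}$. Given
$p_n\in\mathbb Q\cap M$, use (1) to choose $m_n\geq n$ with $p_n\geq n$ on
$B^\delta_{m_n}\cap\dom(p_n)$. By (3) in $M$, extend $p_n$ to a condition in $M$
whose domain includes the finite set $B^\delta_{m_n}\cup\{\beta_n\}$ and whose
new values are $\geq n$. Extend this to $p_{n+1}\in D_n\cap M$.

Now $p=\bigcup_np_n$ has domain $\delta$, and $p\geq n$ on $B^\delta_{m_n}$ for
every $n$. So $p$ is a condition, and it lies in every $D_n$.
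\end{proof}

Let $G$ be $\mathbb Q$-generic over $W$ and let $V_1=W[G]$. By the lemma and
$|\mathbb Q|=\aleph_1$, cofinalities and $GCH$ are preserved. Also $V_1$ has the
same reals as $W$, hence no Cohen real over $V$. By (3), $h=\bigcup G$ maps
$\omega_1$ to $\omega$.

Let $F$ and $\langle b_n:n<\omega\rangle$ be as in $(*)$, and take a condition
in $G$ whose domain $\delta$ includes all $b_n$. Then
$h[B^\delta_m]\cap F=\emptyset$ for infinitely many $m$, and by (2) one of these
$B^\delta_m$ includes some $b_n$. So $(*)$ holds, and Lemma \ref{cohen} applies
with $\kappa=\aleph_0$ and $\lambda=\aleph_1$.
\end{proof}

\section{Models in which one good club is not enough}

This section is not used in the proofs above; it shows why (H3) had to be
changed. In Case C of the proof of \cite[Theorem 2.1]{GG1}, all terms of an
arbitrary normal sequence, cofinal in an ordinal of cofinality above $\kappa$,
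share one generic integer. A countable set of $V$ may contain infinitely many of
these terms, and then the argument fails below a condition which has already
decided that integer. In the earlier version \cite[Theorem 1.5]{Git}, which
concerns a particular model, the sequence is first thinned out by a good club.
Our hypothesis $(b)$ provides these clubs.

\begin{theorem}\label{counter}
Assume that there is a measurable cardinal above a supercompact cardinal
$\kappa$. Then there are models $V\subseteq V_1$ with the same reals, satisfying
{\rm(H1)--(H3)} for some $\lambda$, such that no extension of $V_1$ by
$\kappa$-many Cohen reals contains even $\kappa^+$-many Cohen reals over $V$. If
there is also a Woodin cardinal above the measurable, then $V_1$ can be a set
generic extension of $V$.
\end{theorem}

\begin{proof}
For iterated ultrapowers and Prikry forcing we refer to \cite{Je}.

\begin{lemma}
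There are models $V\subseteq W$ and an ordinal $\lambda$ such that in $W$:

$(a)$ $\lambda>\kappa^+$ is regular and has a club of $V$-inaccessible cardinals,

$(b)$ every subset of $\kappa^+$ belongs to $V$,

$(c)$ $\kappa$ is measurable, and remains so after any $\kappa$-directed closed
forcing of size at most $2^\lambda$.

\noindent Given the Woodin cardinal, $W$ can be a set generic extension of $V$.
\end{lemma}

\begin{proof}
By Laver \cite{Lav}, a forcing of size $\kappa$ makes the supercompactness of
$\kappa$ indestructible under $\kappa$-directed closed forcing. It preserves
measurable and Woodin cardinals above $\kappa$. For the first assertion, let $W$
be the resulting model, let $\theta>\kappa$ be measurable and let
$\lambda=(2^\theta)^+$. Let $V$ be the $\lambda$-th iterated ultrapower of $W$ by
a normal measure on $\theta$. The critical points of the iteration form the club
required in $(a)$, and $V$ contains all sets of rank below $\theta$.

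For the second assertion, let $V$ be Laver's model instead, and let
$\kappa<\lambda<\delta$ with $\lambda$ measurable and $\delta$ Woodin. Put
$\mu=2^{\kappa^+}$. Let $S$ be the set of all $x\subseteq\lambda$ such that
$\mu+1\subseteq x$, $\otp(x)=\mu^+$, and the $\xi$-th element of $x$ is
inaccessible for club many $\xi<\mu^+$.

We check that $S$ is stationary in $\mathcal P(\lambda)$. Given
$f:\lambda^{<\omega}\to\lambda$, take $X_0\prec H(\chi)$ of size $\mu$, with
$\chi$ large, which includes $\mu+1$ and contains $f$ and a normal measure $U$
on $\lambda$. Define a continuous elementary chain
$\langle X_\xi:\xi\leq\mu^+\rangle$ by
\[
\gamma_\xi=\min\bigcap(U\cap X_\xi),\qquad
X_{\xi+1}=\{g(\gamma_\xi):g\in X_\xi\text{ is a function on }\lambda\}.
\]
Each $\gamma_\xi$ is inaccessible, and $X_{\xi+1}\cap\gamma_\xi=X_\xi\cap\lambda$
by normality. So $x=X_{\mu^+}\cap\lambda$ has order type $\mu^+$, and the indices
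$\otp(X_\xi\cap\lambda)$ of the $\gamma_\xi$ in $x$ form a club. Thus $x\in S$,
and $x$ is closed under $f$.

Let $W$ be an extension of $V$ by the stationary tower $\mathbb P_{<\delta}$
below $S$. By Woodin's theorem (see \cite{Lar}), in $W$ there is an elementary
$j:V\to M$ such that $M$ is transitive, $j(\delta)=\delta$, $M$ and $W$ have the
same sets of rank below $\delta$, and $j[\lambda]\in j(S)$. From
$j(\mu)+1\subseteq j[\lambda]$ we see that the critical point of $j$ is above
$\mu$. This gives $(b)$ and $(c)$ in $M$. Further, $\lambda=j(\mu^+)$ is regular
in $M$, and for club many $\xi<\lambda$ the ordinal $j(\xi)$ is inaccessible in
$M$, that is, $\xi$ is inaccessible in $V$. So $(a)$--$(c)$ hold in $M$, and
therefore in $W$.
\end{proof}

In $W$, let $\mathbb R$ be the usual forcing for adding an increasing
$\lambda$-sequence in $\kappa^\kappa$. A condition is a triple $(a,\gamma,r)$
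with $a\in[\lambda]^{<\kappa}$, $\gamma<\kappa$ and $r:a\times\gamma\to\kappa$.
A condition $(a',\gamma',r')$ extends it if $a'\supseteq a$, $\gamma'\geq\gamma$,
$r'\supseteq r$, and $r'(\alpha,\xi)<r'(\beta,\xi)$ for all $\alpha<\beta$ in $a$
and $\xi\in[\gamma,\gamma')$. This forcing is $\kappa$-directed closed. It adds
functions $F_\alpha:\kappa\to\kappa$, $\alpha<\lambda$, increasing modulo bounded
sets. By $(c)$ we can follow it by Prikry forcing with a normal measure on
$\kappa$. Let $\mathbb P$ be the two-step iteration, and let $V_1$ be a
$\mathbb P$-generic extension of $W$. No bounded subsets of $\kappa$ are added,
so $V$ and $V_1$ have the same reals.

\begin{lemma}\label{caliber}
In $W$, every $\kappa^+$-sequence of conditions of $\mathbb P$ has an infinite
subsequence with a common extension.
\end{lemma}

\begin{proof}
Extend each condition so that its first coordinate $(a,\gamma,r)$ decides the
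Prikry stem. Since $\kappa^{<\kappa}=\kappa$, there are $\kappa^+$-many of them
with the same stem and the same $\gamma$, whose sets $a$ form a $\Delta$-system
and whose functions $r$ agree over the root. For countably many of these, take
the union of the functions $r$ and a name for the intersection of the measure
one sets.
\end{proof}

In particular $\mathbb P$ is $\kappa^+$-c.c. So $\kappa^+$ is preserved, and
(H1) and (H3) hold in $V_1$. Let $\langle\kappa_n:n<\omega\rangle$ be a tail of
the Prikry sequence consisting of regular cardinals. Put
$f_\alpha(n)=\kappa_n+F_\alpha(\kappa_n)$ if this is below $\kappa_{n+1}$, and
$f_\alpha(n)=\kappa_n$ otherwise. For each $\alpha$, almost all $\kappa_{n+1}$
are closed under $F_\alpha$, so the first clause applies for almost all $n$.
Hence $\langle f_\alpha:\alpha<\lambda\rangle$ witnesses (H2).

Next, every unbounded $X\subseteq\kappa^+$ in $V_1$ has an infinite subset in
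$V$. For suppose that $w\in\mathbb P$ forces $\dot X\subseteq\kappa^+$ to be
unbounded. For $\kappa^+$-many $\alpha$, some extension of $w$ forces
$\alpha\in\dot X$. By Lemma \ref{caliber}, one extension of $w$ forces
$I\subseteq\dot X$ for an infinite $I\in W$, and $I\in V$ by $(b)$.

We finish as in \cite[Theorem 3.10]{GG2}. Suppose that $p\in\Fn(\kappa,2)$ forces
over $V_1$ that $\dot s:\kappa^+\to2$ is generic over $V$. There are $q\leq p$
and $i<2$ such that $\{\alpha:q\Vdash\dot s(\alpha)=i\}$ is unbounded in
$\kappa^+$. Then $q$ forces $\dot s$ to be constant on an infinite set of $V$,
which contradicts genericity.
\end{proof}

\end{document}
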